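\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Orthogonal polynomials without the Carleman condition]
{Asymptotics of orthogonal polynomials without the Carleman condition:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yafaev's asymptotic formulas for orthogonal
polynomials whose recurrence coefficients satisfy $\sum a_n^{-1}<\infty$.
The hypotheses, the remainder estimates and the uniformity in the spectral
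parameter are the original ones. The argument rests on one inequality
$M_n\le(1+C\delta_n)M_{n-1}$, with summable $\delta_n$, for the Wronskians of
an arbitrary solution with two explicit sequences. It covers small and large
diagonal coefficients together, and it gives the Jost solution by linear
algebra, without a Volterra equation or a Levinson type theorem. We also obtain
the criterion for essential self-adjointness, corrected in a borderline case.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Let $a_n>0$ and $b_n\in\R$ for $n\in\Z_+=\{0,1,\dots\}$, and put $a_{-1}=1/2$.
By a \emph{solution} we mean a sequence $F=\{F_n\}_{n\ge-1}$ such that
\begin{equation}\label{eq:J}
a_{n-1}F_{n-1}+b_nF_n+a_nF_{n+1}=zF_n,\qquad n\in\Z_+,
\end{equation}
where $z\in\C$ is a parameter. The orthonormal polynomials $P_n(z)$ form the
solution with $P_{-1}=0$, $P_0=1$. We study them as $n\to\infty$ when Carleman's
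condition fails:
\begin{equation}\label{eq:nc}
\sum_{n=0}^\infty a_n^{-1}<\infty .
\end{equation}

Convergent recurrence coefficients of bounded variation were treated by
M\'at\'e, Nevai and Totik \cite{MNT}, and growing ones, under Carleman's
condition, by Aptekarev and Geronimo \cite{AG}. The case \eqref{eq:nc} is
included in the work \cite{ST1} of \'Swiderski and Trojan for real $z$ and
relatively small $b_n$. Yafaev \cite{Y} found the asymptotics for all $z\in\C$
and for both small and large $b_n$. His proof goes through a Volterra equation,
and so does the account in his survey \cite{Y2}. A second proof, in a more
general setting, was derived in \cite{ST2} from uniform versions of the discrete
Levinson theorem of Benzaid and Lutz \cite{BL}.

This note gives a simpler proof of Yafaev's theorem. It is self-contained, apart
from the textbook facts on Jacobi operators recalled in Sect.~1.4, which are
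used only in the two corollaries on self-adjointness.

\subsection{Main results}
Put
\[
\alpha_n=\frac1{2\sqrt{a_{n-1}a_n}},\qquad \beta_n=-\alpha_nb_n,\qquad
\varkappa_n=\sqrt{\frac{a_{n+1}}{a_n}},\qquad
k_n=\frac{\varkappa_{n-1}}{\varkappa_n}.
\]
Throughout the paper we make the assumptions of \cite{Y}, namely \eqref{eq:nc}
and
\begin{equation}\label{eq:reg}
\sum_{n=1}^\infty\big(|\beta_n-\beta_{n-1}|+|k_n-1|\big)<\infty,\qquad
\beta_\infty:=\lim_{n\to\infty}\beta_n\ne\pm1 .
\end{equation}
Then $\varkappa_n=\varkappa_0(k_1\cdots k_n)^{-1}$ has a limit
$\varkappa_\infty\in(0,\infty)$, and $\sum\alpha_n<\infty$ because
$4\alpha_n\le a_{n-1}^{-1}+a_n^{-1}$. Remainders are measured by
\begin{equation}\label{eq:eps}
\varepsilon_n=\varepsilon_n(z)=\sum_{m>n}\delta_m,\qquad
\delta_m=|\beta_m-\beta_{m-1}|+|k_m-1|+\alpha_m|z| .
\end{equation}
Thus $\varepsilon_n\to0$ uniformly on compact subsets of $\C$. The phases are
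\[
\phi_n=\sum_{0\le m<n,\ |\beta_m|\le1}\arccos\beta_m,\qquad
\varphi_n=\sum_{0\le m<n,\ |\beta_m|\ge1}\arccosh|\beta_m| .
\]

If $|\beta_\infty|<1$, then every solution satisfies
\begin{equation}\label{eq:small}
F_n=a_n^{-1/2}\big(c_+e^{-i\phi_n}+c_-e^{i\phi_n}+O(\varepsilon_n)\big),
\end{equation}
and every pair $(c_+,c_-)\in\C^2$ comes from exactly one solution
(Theorem~\ref{thm:small}). If $|\beta_\infty|>1$, then
\begin{equation}\label{eq:large}
P_n(z)=a_n^{-1/2}(\sgn\beta_\infty)^ne^{\varphi_n}\big({\sf k}(z)+o(1)\big)
\end{equation}
(Theorem~\ref{thm:large}). The coefficients are expressed through the Jost
solution, whose entries are entire functions of minimal exponential type
(Theorem~\ref{thm:Jost}). These three statements comprise Theorems 3.8, 3.9,
4.1, 4.4, 4.6, 4.13 and 4.17 of \cite{Y}; on the way the remainders are written,
see Sect.~5.2.

\subsection{Scheme of the approach}
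We solve \eqref{eq:J} only forwards, from given initial values. There are three
steps.

A. We take the Ansatz $Q^+$ of \cite{Y} together with the sequence $Q^-$ of
opposite phase. Both satisfy \eqref{eq:J} up to summable relative errors.

B. We describe an arbitrary solution $F$ by its Wronskians $W_n^\pm$ with
$Q^\pm$. A suitably weighted sum $M_n$ of their moduli obeys
$M_n\le(1+C\delta_n)M_{n-1}$. Hence $W_n^+$ has a limit $L(F)$.

C. A linear functional on the space of solutions is the Wronskian with a fixed
solution, so $L(F)=\{F,f\}$ for some $f$. Step B, applied to a solution that
vanishes at the point $m$, says that $f_m=Q_m^+(1+O(\varepsilon_m))$. So $f$ is
the Jost solution, and \eqref{eq:small}, \eqref{eq:large} follow in a few lines.

The ingredients are classical. Step B is variation of constants followed by
Gronwall's inequality, and $W_n^+$ is a rescaled form of the combinations
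$P_{n+1}-\zeta_nP_n$ used in Nevai's method \cite{MNT,AG}. For summable
perturbations of constant coefficients, Geronimo and Case \cite{GC} obtained the
Jost function as a limit of polynomials, and the Jost solution can be recovered
from the Jost functions of truncated matrices; see Damanik and Simon \cite{DS}.
Step C is a version of that idea. Our contribution is to arrange these
ingredients so that one estimate gives the whole theorem.

\subsection{Jacobi operators}
The left-hand side of \eqref{eq:J}, with $F_{-1}=0$, defines a symmetric
operator $J_0$ on the finitely supported sequences in $\ell^2=\ell^2(\Z_+)$. Its
adjoint is given by the same expression on its maximal domain (see
\cite{Akh,Simon}). Consequently $\ker(J_0^*-z)$ is spanned by
$P(z)=\{P_n(z)\}$ if $P(z)\in\ell^2$, and is trivial otherwise. In particular,
$J_0$ has deficiency indices $(1,1)$ if $P(i)\in\ell^2$, and is essentially
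self-adjoint if $P(i)\notin\ell^2$.

We shall see that $J_0$ is essentially self-adjoint exactly when
$|\beta_\infty|>1$ and
\begin{equation}\label{eq:sa}
\sum_{n=0}^\infty a_n^{-1}e^{2\varphi_n}=\infty .
\end{equation}
In \cite{Y} this criterion is stated with $n\arccosh|\beta_\infty|$ in place of
$\varphi_n$. That version can fail in a borderline case; see Sect.~5.2.

\section{Ansatz}

\subsection{Preliminaries}
For arbitrary sequences put
\[
\{F,G\}_n=a_n(F_nG_{n+1}-F_{n+1}G_n),\quad
(\tau G)_n=a_{n-1}G_{n-1}+(b_n-z)G_n+a_nG_{n+1}.
\]
We need two identities, both checked by expanding the brackets. The first is
Cramer's rule,
\begin{equation}\label{eq:Cramer}
\{G,H\}_nF_j=\{F,H\}_nG_j-\{F,G\}_nH_j,\qquad j=n,\,n+1 .
\end{equation}
The second is Green's formula: if $F$ is a solution, then
\begin{equation}\label{eq:Green}
\{F,G\}_n-\{F,G\}_{n-1}=F_n(\tau G)_n .
\end{equation}
So the Wronskian of two solutions is a constant $\{F,G\}$, which vanishes exactly
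when they are linearly dependent. Taking $F=P(z)$, $G=\overline{P(z)}$ in
\eqref{eq:Green} and summing, we also get
\begin{equation}\label{eq:CD}
\{P(z),\overline{P(z)}\}_n=-2i\Im z\sum_{m=0}^n|P_m(z)|^2 .
\end{equation}

\subsection{Construction}
For $n\ge0$ set
\begin{equation}\label{eq:Q}
Q_n^\pm=a_n^{-1/2}\omega_n^{\pm1},\qquad
\omega_n=\begin{cases}e^{-i\phi_n}&\text{if }|\beta_\infty|<1,\\
(\sgn\beta_\infty)^ne^{-\varphi_n}&\text{if }|\beta_\infty|>1.\end{cases}
\end{equation}
In both cases $|\omega_n|\le|\omega_{n-1}|\le1$. For large $n$ the ratio
$\zeta_n=\omega_{n+1}/\omega_n$ equals $\zeta(\beta_n)$, where
$\zeta(\beta)=\beta-i\sqrt{1-\beta^2}$ for $|\beta|<1$ and
$\zeta(\beta)=\beta-\sgn\beta\,\sqrt{\beta^2-1}$ for $|\beta|>1$. The function
$\zeta$ is smooth and non-zero near $\beta_\infty$, and
$\zeta(\beta)+\zeta(\beta)^{-1}=2\beta$. The Wronskian
$D_n=\{Q^+,Q^-\}_n=\varkappa_n^{-1}(\zeta_n^{-1}-\zeta_n)$ tends to the non-zero
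number
\begin{equation}\label{eq:D}
D=\begin{cases}
2i\varkappa_\infty^{-1}\sqrt{1-\beta_\infty^2}&\text{if }|\beta_\infty|<1,\\
2\varkappa_\infty^{-1}\sgn\beta_\infty\,\sqrt{\beta_\infty^2-1}
&\text{if }|\beta_\infty|>1.\end{cases}
\end{equation}

\subsection{Estimate of the remainder}
Put $R_n^\pm=(\tau Q^\pm)_n$. The integer $N\ge0$ and the constant $C$ of the
next lemma stay fixed for the rest of the paper.

\begin{lemma}\label{lem:R}
There are $N$ and $C$, independent of $z$, such that for all $n>N$ we have
$D_{n-1}\neq0$ and
\[
|R_n^+Q_n^-|+|R_n^-Q_n^+|\le C\delta_n|D_{n-1}| .
\]
\end{lemma}

\begin{proof}
Substituting \eqref{eq:Q} and using $2\beta_n=\zeta_n+\zeta_n^{-1}$, we find for
large $n$ that
\begin{align*}
\varkappa_{n-1}R_n^\pm Q_n^\mp
&=\zeta_{n-1}^{\mp1}-2\beta_n-2z\alpha_n+k_n\zeta_n^{\pm1}\\
&=(\zeta_{n-1}^{\mp1}-\zeta_n^{\mp1})+(k_n-1)\zeta_n^{\pm1}-2z\alpha_n .
\end{align*}
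The functions $\zeta^{\pm1}$ are bounded and Lipschitz near $\beta_\infty$, so
this is at most a constant times $\delta_n$ in modulus. It remains to recall
that $\varkappa_n$ and $D_n$ have non-zero limits.
\end{proof}

\section{Jost solutions}

Nothing in this section distinguishes between $|\beta_\infty|<1$ and
$|\beta_\infty|>1$.

\subsection{The basic estimate}
For a solution $F$ put
\[
W_n^\pm=\{F,Q^\pm\}_n,\qquad M_n=|W_n^+|+|\omega_n|^2|W_n^-| .
\]

\begin{lemma}\label{lem:key}
For every $z\in\C$ and every solution $F$,
\begin{equation}\label{eq:step}
|W_n^+-W_{n-1}^+|+|\omega_n|^2|W_n^--W_{n-1}^-|\le C\delta_nM_{n-1},\qquad n>N.
\end{equation}
The limit $L(F)=\lim_{n\to\infty}W_n^+$ exists, and for $m\ge N$
\begin{equation}\label{eq:key}
\sup_{n\ge m}M_n\le e^{C\varepsilon_m}M_m,\qquad
|L(F)-W_m^+|\le C\varepsilon_me^{C\varepsilon_m}M_m .
\end{equation}
\end{lemma}

\begin{proof}
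By \eqref{eq:Cramer}, $D_{n-1}F_n=W_{n-1}^-Q_n^+-W_{n-1}^+Q_n^-$. Since
$Q_n^+=\omega_n^2Q_n^-$ and $|\omega_n|\le|\omega_{n-1}|$, this gives
\[
|F_n|\le|D_{n-1}|^{-1}|Q_n^-|\,M_{n-1}.
\]
By \eqref{eq:Green}, the left-hand side of \eqref{eq:step} equals
$(|R_n^+|+|\omega_n|^2|R_n^-|)|F_n|$, so \eqref{eq:step} follows from
Lemma~\ref{lem:R}. Using $|\omega_n|\le|\omega_{n-1}|$ once more, we deduce that
\[
M_n\le(1+C\delta_n)M_{n-1}.
\]
Multiplying these inequalities gives the first bound in \eqref{eq:key}. Summing
\eqref{eq:step} over $n>m$ now shows that $W_n^+$ converges and gives the second.
\end{proof}

Suppose that the entries of $F$ are polynomials in $z$. Then $M_N$ is bounded on
each compact set $K\subset\C$. Hence, by \eqref{eq:key}, the $M_n$ are uniformly
bounded on $K$, and the polynomials $W_n^+$ converge to $L(F)$ uniformly on $K$.

\subsection{Construction of the Jost solution}

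\begin{theorem}\label{thm:Jost}
For each $z\in\C$ there is exactly one solution $f=f(z)$ such that
$f_n/Q_n^+\to1$. It satisfies $\{F,f\}=L(F)$ for every solution $F$, and
\begin{equation}\label{eq:Jost}
|f_n(z)/Q_n^+-1|\le2C\varepsilon_ne^{C\varepsilon_n},\qquad n\ge N,\quad z\in\C.
\end{equation}
In particular, $f_n(z)=Q_n^+(1+O(\varepsilon_n))$ uniformly on compact subsets
of $\C$. Each $f_n(z)$, $n\ge-1$, is an entire function of minimal exponential
type.
\end{theorem}

\begin{proof}
The number $L(F)$ depends linearly on the initial values $F_{-1},F_0$. We can
therefore write $L(F)=a_{-1}(F_{-1}f_0-F_0f_{-1})$ with some numbers
$f_{-1},f_0$. Let $f$ be the solution with these initial values. Then
$L(F)=\{F,f\}$ for all $F$.

Fix $m\ge-1$, and let $F$ be the solution with $F_m=0$, $F_{m+1}=-1/a_m$. Then
$\{F,G\}_m=G_m$ for every sequence $G$. Thus $L(F)=f_m$, and for $m\ge N$
\[
W_m^\pm=Q_m^\pm,\qquad M_m=2|Q_m^+| .
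\]
The second bound in \eqref{eq:key} is now exactly \eqref{eq:Jost}.

The entries of this $F$ are polynomials in $z$, so $f_m=L(F)$ is entire. By the
first bound in \eqref{eq:key}, $|f_m(z)|\le e^{C\varepsilon_p(z)}M_p$ for every
$p\ge N$, and $M_p$ grows at most polynomially in $z$. Hence the exponential
type of $f_m$ is at most $C\sum_{j>p}\alpha_j$, which tends to $0$ as
$p\to\infty$.

Finally, let $g$ be a solution with $g_n/Q_n^+\to1$. The sequence
$a_nQ_n^+Q_{n+1}^+=\varkappa_n^{-1}\omega_n\omega_{n+1}$ is bounded, so
$\{g,f\}=\lim\{g,Q^+\}_n=0$. Hence $g$ is a multiple of $f$, and so $g=f$.
\end{proof}

The Jost function $\Omega(z)=\{P(z),f(z)\}=-f_{-1}(z)/2$ is therefore also
entire and of minimal exponential type.

\section{Orthogonal polynomials}

\subsection{Small diagonal elements}
Put $\tilde f_n(z)=\overline{f_n(\bar z)}$. This is again a solution.

\begin{theorem}\label{thm:small}
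Let $|\beta_\infty|<1$ and $z\in\C$. Then $\{f,\tilde f\}=D$, and every solution
$F$ has the asymptotics \eqref{eq:small} with
\begin{equation}\label{eq:c}
c_+=D^{-1}\{F,\tilde f\},\qquad c_-=-D^{-1}\{F,f\}.
\end{equation}
Every pair $(c_+,c_-)\in\C^2$ occurs in \eqref{eq:small} for exactly one
solution. For $F=P(z)$, formula \eqref{eq:small} is uniform on compact subsets
of $\C$, its coefficients are $c_-(z)=-\Omega(z)/D$ and
$c_+(z)=\overline{c_-(\bar z)}$, and
\begin{equation}\label{eq:id}
|c_-(z)|^2-|c_+(z)|^2
=\frac{\varkappa_\infty\Im z}{\sqrt{1-\beta_\infty^2}}
\sum_{n=0}^\infty|P_n(z)|^2 .
\end{equation}
\end{theorem}

\begin{proof}
Here $Q^-=\overline{Q^+}$, so $\tilde f_n=Q_n^-(1+O(\varepsilon_n))$ by
Theorem~\ref{thm:Jost}. Since $|Q_n^\pm|=a_n^{-1/2}$, terms of size
$o(a_n^{-1/2})$ do not affect the limits of Wronskians. Thus
$\{f,\tilde f\}=\lim D_n=D\ne0$. It follows that $F=c_+f+c_-\tilde f$ with the
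coefficients \eqref{eq:c}, which gives \eqref{eq:small}. Conversely,
\eqref{eq:small} implies \eqref{eq:c} on computing the Wronskians at infinity.
So $c_+f+c_-\tilde f$ is the only solution with these asymptotics.

For $F=P(z)$ we have $\{P(z),\tilde f(z)\}=\overline{\Omega(\bar z)}$ and
$\overline D=-D$. This gives the formulas for $c_\pm(z)$. These functions are
locally bounded, so the uniformity follows from \eqref{eq:Jost}. Finally, by
\eqref{eq:small} the left-hand side of \eqref{eq:CD} tends to
$(|c_+|^2-|c_-|^2)D$, which is \eqref{eq:id}.
\end{proof}

For real $\lambda$ we have $c_-(\lambda)=\overline{c_+(\lambda)}$, and this
number is not zero because $P(\lambda)\ne0$. Formula \eqref{eq:small} then reads
\[
P_n(\lambda)=2a_n^{-1/2}
\big(|c_+(\lambda)|\cos(\phi_n-\arg c_+(\lambda))+O(\varepsilon_n)\big).
\]
Combining \eqref{eq:small} with \eqref{eq:nc} and Sect.~1.4, we obtain the
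following.

\begin{corollary}
If $|\beta_\infty|<1$, then all solutions belong to $\ell^2$, and $J_0$ has
deficiency indices $(1,1)$.
\end{corollary}

\subsection{Large diagonal elements}

\begin{theorem}\label{thm:large}
Let $|\beta_\infty|>1$ and $z\in\C$. Then every solution $F$ satisfies
\begin{equation}\label{eq:lim}
\lim_{n\to\infty}\sqrt{a_n}\,(\sgn\beta_\infty)^ne^{-\varphi_n}F_n
=-D^{-1}\{F,f\}.
\end{equation}
In particular, \eqref{eq:large} holds with
\[
{\sf k}(z)=-\frac{\varkappa_\infty\sgn\beta_\infty}{2\sqrt{\beta_\infty^2-1}}\,
\Omega(z),
\]
and it is uniform on compact subsets of $\C$. If $\Omega(z)=0$, then $z$ is
real, $f_0(z)\neq0$, and
\begin{equation}\label{eq:zero}
P_n(z)=f_0(z)^{-1}a_n^{-1/2}(\sgn\beta_\infty)^ne^{-\varphi_n}
\big(1+O(\varepsilon_n)\big).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:Cramer},
\[
D_n\sqrt{a_n}\,\omega_nF_n=\omega_n^2W_n^--W_n^+ .
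\]
We know that $D_n\to D$ and $W_n^+\to\{F,f\}$. So for \eqref{eq:lim} it suffices
to show that $v_n=\omega_n^2|W_n^-|$ tends to $0$. The sequence $v_n\le M_n$ is
bounded, and by \eqref{eq:step}
\[
v_n\le\zeta_{n-1}^2v_{n-1}+C\delta_nM_{n-1}.
\]
Hence $\limsup v_n\le\zeta(\beta_\infty)^2\limsup v_n$. Since
$\zeta(\beta_\infty)^2<1$, we get $v_n\to0$. For $F=P(z)$ and a compact set $K$,
the same argument applies to $\sup_{z\in K}v_n$, which proves the uniformity.

If $\Omega(z)=0$, then $P(z)$ is a multiple of $f(z)$. As $P_0=1$, we have
$f_0(z)\ne0$ and $P(z)=f(z)/f_0(z)$, whence \eqref{eq:zero}. The left-hand side
of \eqref{eq:CD} is then $O(|\omega_n\omega_{n+1}|)$. It tends to $0$, which
forces $\Im z=0$.
\end{proof}

\begin{corollary}\label{cor:sa}
Let $|\beta_\infty|>1$. If \eqref{eq:sa} holds, then $J_0$ is essentially
self-adjoint, and the eigenvalues of its closure are exactly the zeros of
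${\sf k}$. Otherwise $J_0$ has deficiency indices $(1,1)$.
\end{corollary}

\begin{proof}
If ${\sf k}(z)=0$, then $P(z)\in\ell^2$ by \eqref{eq:zero} and \eqref{eq:nc}. If
${\sf k}(z)\ne0$, as is the case for $z=i$, then by \eqref{eq:large} we have
$P(z)\in\ell^2$ exactly when \eqref{eq:sa} fails. Now apply Sect.~1.4.
\end{proof}

\section{Discussion}

\subsection{Comparison with earlier proofs}
In \cite{Y}, the Jost solution is obtained from a Volterra equation. Its kernel
is bounded by separate arguments in the two cases, one of them a summation by
parts, and the equation is then solved by successive approximations. For
$|\beta_\infty|>1$ a second solution is built by reduction of order. Its
asymptotics needs another summation by parts and a bound on the variation of
$f_n/Q_n^+$. Here Lemma~\ref{lem:key} replaces all of these steps. In
particular, \eqref{eq:lim} applies to every solution, so a second one does not
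have to be constructed.

The numbers $W_n^+$ and $\omega_n^2W_n^-$ are coordinates in which the transfer
matrix is diagonal up to a summable error. From that point one could invoke a
Levinson type theorem, in the spirit of \cite{ST2}. Such a theorem produces
solutions with prescribed behavior at infinity, and its usual proof is a fixed
point argument under a dichotomy condition. The proof of Theorem~\ref{thm:Jost}
shows that this machinery is not needed here: the single global bound
\eqref{eq:key} gives existence, the remainder, analyticity and the exponential
type. We do not recover the additional generality of \cite{ST2}, such as
periodic modulations and higher Stolz classes.

\subsection{Two amendments}
These concern the version of \cite{Y} dated 28 November 2019.

First, Theorems 4.1 and 4.17 there write the remainders as factors
$1+O(\varepsilon_n)$ and $1+o(1)$. They have to be read additively, as in
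\eqref{eq:small} and \eqref{eq:large}, because the leading terms can vanish.
For instance, let $b_n=0$, $z\ne0$ and $c_+=c_-=1$. A multiplicative remainder
would give $F_n=0$ for all large odd $n$, and then $F=0$ by \eqref{eq:J}. In
\eqref{eq:large} the two readings agree wherever ${\sf k}(z)\ne0$.

Second, put $\vartheta=\arccosh|\beta_\infty|$. Corollary 4.14 of \cite{Y} gives
the criterion for essential self-adjointness as
\begin{equation}\label{eq:sa0}
\sum_{n=0}^\infty a_n^{-1}e^{2n\vartheta}=\infty .
\end{equation}
The $n$-th roots of the terms in \eqref{eq:sa} and in \eqref{eq:sa0} both tend
to $e^{2\vartheta}\varkappa_\infty^{-2}$. So the two conditions are equivalent
if $\varkappa_\infty\ne e^\vartheta$, and also whenever $\varphi_n-n\vartheta$
is bounded. In these cases Corollary~\ref{cor:sa} proves the criterion as stated
in \cite{Y}. In the remaining case that statement can be false.

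\begin{example}
For $n\ge0$ let $a_n=e^{2n}$, and choose $b_n$ so that
$\beta_n=\cosh\big(1-(n+2)^{-1}\big)$. Then $k_n=1$ for $n\ge1$ and $\beta_n$
increases to $\cosh1$, so \eqref{eq:nc} and \eqref{eq:reg} hold with
$\vartheta=1$. Every term in \eqref{eq:sa0} equals $1$. On the other hand,
$\varphi_n=n-\ln n+O(1)$, so $a_n^{-1}e^{2\varphi_n}=O(n^{-2})$. Thus
\eqref{eq:sa0} holds, although $J_0$ has deficiency indices $(1,1)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Akh} N. I. Akhiezer, \emph{The classical moment problem and some
related questions in analysis}, Oliver and Boyd, Edinburgh, 1965.

\bibitem{AG} A. I. Aptekarev and J. S. Geronimo, Measures for orthogonal
polynomials with unbounded recurrence coefficients, \emph{J. Approx. Theory}
\textbf{207} (2016), 339--347; arXiv:1408.5349.

\bibitem{BL} Z. Benzaid and D. A. Lutz, Asymptotic representation of solutions
of perturbed systems of linear difference equations, \emph{Stud. Appl. Math.}
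\textbf{77} (1987), 195--221.

\bibitem{DS} D. Damanik and B. Simon, Jost functions and Jost solutions for
Jacobi matrices, II. Decay and analyticity, \emph{Int. Math. Res. Not.} (2006);
arXiv:math/0502487.

\bibitem{GC} J. S. Geronimo and K. M. Case, Scattering theory and polynomials
orthogonal on the real line, \emph{Trans. Amer. Math. Soc.} \textbf{258} (1980),
467--494.

\bibitem{MNT} A. M\'at\'e, P. Nevai and V. Totik, Asymptotics for orthogonal
polynomials defined by a recurrence relation, \emph{Constr. Approx.} \textbf{1}
(1985), 231--248.

\bibitem{Simon} B. Simon, The classical moment problem as a self-adjoint finite
difference operator, \emph{Adv. Math.} \textbf{137} (1998), 82--203.

\bibitem{ST1} G. \'Swiderski and B. Trojan, Asymptotics of orthogonal
polynomials with slowly oscillating recurrence coefficients, \emph{J. Funct.
Anal.} \textbf{278} (2020), 108326.

\bibitem{ST2} G. \'Swiderski and B. Trojan, About essential spectra of unbounded
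Jacobi matrices, arXiv:2006.07959.

\bibitem{Y} D. R. Yafaev, Asymptotic behavior of orthogonal polynomials without
the Carleman condition, arXiv:1911.10475. Statements are numbered as in the
version dated 28 November 2019.

\bibitem{Y2} D. R. Yafaev, Spectral analysis of Jacobi operators and asymptotic
behavior of orthogonal polynomials, arXiv:2202.02087.

\end{thebibliography}

\end{document}
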